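\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\Bh}{Bh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Geometric planted matchings: Sharp thresholds for any number of views}
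\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $K$ noisy, independently shuffled views of one Gaussian cloud of $n$ points in $\RR^d$. We determine the all-or-nothing threshold and the exact recovery threshold for matching the views, with no restriction on how $K$, $d$ and the noise level depend on $n$. Sharp results were previously limited to fixed or slowly growing $K$. For fixed $K$ we also treat general feature laws. Wang and Hu identified two obstructions to exact recovery, swaps of two objects and rare subpopulations, and conjectured that for Gaussian coordinates there are no others. We prove this conjecture. The resulting threshold is sharp for every nondegenerate Gaussian law, and also for i.i.d.\ coordinates that need not be Gaussian. For i.i.d.\ Gaussian coordinates it is attained in polynomial time.
\end{abstract}

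\tableofcontents

\section{Introduction}

Draw latent points $X_1,\dots,X_n$ independently from $\cN(0,I_d)$. In the \emph{multi-view geometric planted matching} model, the data are
\begin{equation}\label{eq:model}
Y_i^{(a)}=X_{\bar\Pi_*^{(a)}(i)}+\tau W_i^{(a)},\qquad i=1,\dots,n,\quad a=0,\dots,K-1,
\end{equation}
with independent standard Gaussian noise vectors $W_i^{(a)}$ and independent uniform permutations $\bar\Pi_*^{(a)}$. The task is to decide which rows of different views come from the same latent point.

Wee, Yang, Fan and Mao \cite{WYFM26} studied the scaling $d=\omega(\log n)$, $\tau^4=d/(b\log n)$. They proved an all-or-nothing transition at $b=2$ for two views, and almost exact recovery for fixed $K$ and $b>K/(K-1)$. Wang and Hu \cite{WH26} then showed that for fixed $K$ the transition is at $b=4/K$, and that exact recovery begins at $b=4/(K-1)$.

The results of \cite{WH26} cover general Gaussian features, but they leave two gaps. The first concerns the number of views. In model \eqref{eq:model}, their positive results extend to $K=n^{o(1)}$ provided $K=o(\tau^2)$, and for almost exact recovery also to $K\log K=o(\log n)$. Their ``nothing'' statement is for fixed $K$. The second gap concerns exact recovery when correlations are not weak. Here they proved two necessary conditions and conjectured that, for Gaussian coordinates, these are also sufficient. They confirmed this for three views with equal correlations and in several further cases, partly by computer.

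This paper closes both gaps. Theorems~\ref{thm:aon} and~\ref{thm:exact} locate the two transitions of \eqref{eq:model} for all $K$, $d$ and $\tau$. The formulas $4/K$ and $4/(K-1)$ both change once $K$ is comparable to $\tau^2$, and the second also changes once $K$ is polynomial in $n$. Theorem~\ref{thm:general} proves the conjecture of \cite{WH26}. Its sufficiency part needs no assumption on the feature law.

\subsection{Related work}

\paragraph{Two views.}
Thresholds for aligning two databases or point clouds appear in \cite{CMK18,DCK19,KNW22,WWXY22,DCK23,WYFM26}. Our Lemma~\ref{lem:tensor} extends to $K$ views the observation of \cite{CMK18} that transpositions dominate longer cycles.

\paragraph{Many views.}
Even, Giraud and Verzelen \cite{EGV25} study \eqref{eq:model} under the name multiple feature matching. They obtain rates up to constant factors, and low-degree evidence for a computational gap when $K$ is large. The quantities $J$ and $R_\cP$ below were introduced to this problem in \cite{WH26}. Two of our arguments also follow that paper: the partition tests for bounded $K$, and the converse in Theorem~\ref{thm:general}(ii). We reprove both. Our ``nothing'' proof shares with \cite{WH26} the plan of adding information until recovery becomes possible, a relative of the area arguments in \cite{NWZ20}. What is new there is uniformity in $K$ and an exponential bound.

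\section{Main results}

A \emph{point} is a pair $(a,i)$. A \emph{tuple} consists of one point from each view, and a \emph{matching} is a partition of the $nK$ points into tuples. The true matching $\Pi_*$ is uniform among the $(n!)^{K-1}$ matchings. Let $A_\Pi$ be the $nK\times nK$ zero-one matrix marking the pairs of distinct points that share a tuple of $\Pi$, and set
\[
\ov(\Pi,\Pi')=\frac{\tr A_\Pi A_{\Pi'}}{nK(K-1)}\in[0,1].
\]
We write $\langle\cdot\rangle$ for expectation over a sample $\Pi$ from the posterior law of $\Pi_*$. Throughout, $n\to\infty$, and $\eps,\delta\in(0,1)$ are fixed.

\subsection{Geometric planted matching with any number of views}

Put $s=\tau^{-2}$ and
\[
\gamma_k=\frac{(k-1)s^2}{1+ks},\qquad \gamma=\gamma_K,\qquad
J=\frac{d}{2(K-1)}\big[K\log(1+s)-\log(1+Ks)\big].
\]
Here $(K-1)J$ is the total correlation of the $K$ observations of one latent point.

\begin{theorem}\label{thm:aon}
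Let $K\ge2$, $d\ge1$ and $\tau>0$ depend on $n$ arbitrarily.
\begin{enumerate}[(i)]
\item Suppose $J\le(1-\eps)\log n$. Then with probability $1-o(1)$,
\[
\big\langle\1\{\ov(\Pi,\Pi_*)\ge\delta\}\big\rangle\le\exp\Big(-\frac{\eps\delta^2}{100}\,nK\log n\Big).
\]
If $\tau\ge1$, then for large $n$ the expectation of the left side is at most $\exp(-c_{\eps,\delta}\,n\log n)$, where $c_{\eps,\delta}>0$.
\item Suppose $J\ge(1+\eps)\log n$. Then $\EE\langle\ov(\Pi,\Pi_*)\rangle\to1$.
\end{enumerate}
\end{theorem}

To interpret this, let $\pi$ be the index of the partner of the point $(0,1)$ in view $1$. Let $q_{\max}$ be the best probability of guessing $\pi$ from all the data $Y$. Views and rows are exchangeable, so
\begin{equation}\label{eq:q}
q:=\EE\langle\ov(\Pi,\Pi_*)\rangle=\EE\sum_j\PP(\pi=j\mid Y)^2,\qquad q_{\max}^2\le q\le q_{\max}.
\end{equation}
Thus below the threshold no estimator matches a positive fraction of any given pair of views. The minimum mean-squared error for each relative permutation matrix is $(1-q)n$. The case $K=2$, $\tau\to\infty$ of Theorem~\ref{thm:aon} is the main theorem of \cite{WYFM26}.

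Exact recovery is governed by
\[
\sE=\sup_{0<\theta\le1}\ \frac{d\log(1+\theta\gamma)}{2\log(n^2K^\theta)}.
\]

\begin{theorem}\label{thm:exact}
Let $K\ge2$, $d\ge1$ and $\tau>0$ depend on $n$ arbitrarily.
\begin{enumerate}[(i)]
\item If $\sE\le1-\eps$, then every estimator satisfies $\PP(\widehat\Pi=\Pi_*)\to0$.
\item If $\sE\ge1+\eps$, then the maximum likelihood estimator satisfies $\PP(\widehat\Pi=\Pi_*)\to1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose $\tau\to\infty$, and write $\tau^4=d/(b\log n)$ and $\lambda=K/\tau^2$. Expanding the logarithms gives $J/\log n\sim b/b_{\rm AoN}$ and $\sE\sim b/b_{\rm exact}$, where
\[
b_{\rm AoN}=\frac{2\lambda^2}{K(\lambda-\log(1+\lambda))},\qquad
b_{\rm exact}=\frac{1+\lambda}{K-1}\Big(4+\frac{2\log K}{\log n}\Big).
\]
For $\lambda\to0$ and $K=n^{o(1)}$ these are the values of \cite{WH26}. For $\lambda\to\infty$ we get $b_{\rm AoN}\sim2/\tau^2$, so further views no longer help.
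\end{remark}

\subsection{Exact recovery for general feature laws}

Now fix $K$. Let the $n$ true tuples carry i.i.d.\ features with a known law $P$ on a product of $K$ standard Borel spaces, one for each view. As before, each view is shuffled independently. The law $P$ may depend on $n$.

Write $D$ for relative entropy and $\Bh(P,Q)=\int\sqrt{dP\,dQ}$ for the Bhattacharyya coefficient. For a nonempty proper subset $S$ of the views, let $P^{[S]}$ be the law of two independent $P$-tuples after their $S$-components are exchanged. For a partition $\cP$ of the views into $r\ge2$ blocks, let $Q_\cP$ be the product of the block marginals of a law $Q$. Define
\[
C_S=-\log\Bh\big(P\otimes P,P^{[S]}\big),\qquad
R_\cP=\inf_Q\Big\{D(Q\|P)+\frac{D(Q\|Q_\cP)}{r-1}\Big\},
\]
and
\[
C_*=\min_SC_S,\qquad \Theta(P)=\min\Big\{\frac{C_*}2,\ \min_\cP R_\cP\Big\}.
\]
For Gaussian $P$, the exponent $C_S$ is the mutual information between the views in $S$ and the others. Both $C_S$ and $R_\cP$ add over independent coordinates (see Appendix~\ref{app:general}), so $\Theta(p^{\otimes d})=d\,\Theta(p)$.

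\begin{theorem}\label{thm:general}
Fix $K\ge2$.
\begin{enumerate}[(i)]
\item For every law $P$ with $\Theta(P)\ge(1+\eps)\log n$, the maximum likelihood estimator satisfies $\PP(\widehat\Pi\ne\Pi_*)\le C_{K,\eps}\,n^{-\eps/3}$.
\item Let $P$ be any nondegenerate Gaussian law, or let $P=p^{\otimes d}$ for a fixed law $p$ with $0<\Theta(p)<\infty$. If $\Theta(P)\le(1-\eps)\log n$, then every estimator satisfies $\PP(\widehat\Pi=\Pi_*)\to0$.
\item Let $P=\cN(0,\Sigma)^{\otimes d}$, where $d\to\infty$ and the positive definite $K\times K$ matrix $\Sigma$ may depend on $n$. If $\Theta(P)\ge(1+\eps)\log n$, then an algorithm using $n^{O_{K,\eps}(1)}d$ operations outputs $\Pi_*$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

The conditions $C_*>2\log n$ and $R_\cP>\log n$ are the swap and R\'enyi conditions of \cite[Sections 4 and 5]{WH26}. Their conjecture is part (i) for $P=p^{\otimes d}$ with $p$ a fixed Gaussian law.

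\begin{remark}
We do not treat the critical windows. The proof of Theorem~\ref{thm:exact}(ii) gives a polynomial-time algorithm when $d\to\infty$ and either $K$ or $\tau$ is bounded. We make no claim of efficiency when both diverge.
\end{remark}

\section{Proof overview of Theorems \ref{thm:aon}, \ref{thm:exact} and \ref{thm:general}}

\paragraph{Proof overview of Theorem \ref{thm:aon}.}
Discarding views reduces the positive side to two cases: $K$ bounded, or $K\to\infty$ with $Ks$ bounded. In the second case, one operator-norm test on the Gram matrix of a tuple replaces the tests indexed by partitions.

For the negative side we append fresh coordinates until $J$ is just above $\log n$. Recovery is then possible, which forces the log-likelihood ratio against pure noise to be small on the scale $nK\log n$. A posterior sample with positive overlap would predict the correlations in the fresh coordinates and make this ratio large.

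\paragraph{Proof overview of Theorem \ref{thm:general}.}
Compare $\Pi_*$ with a posterior sample. Their tuples are the vertices of a $K$-regular bipartite multigraph whose edges are the points. Condition on an error, and let $\mu$ be the law of the features in a bounded neighborhood of that error. Any $k$ tuples on one side are $k$ out of $n$ i.i.d.\ tuples, so their law under $\mu$ is within relative entropy about $k\log n$ of $P^{\otimes k}$. This holds on \emph{both} sides, and we show that no law has this property.

If the component of the error is small, a tensor contraction shows that it is no cheaper per object than a swap. If it is large, we add its vertices in decreasing order of how typical they are, until a connected set of prescribed size appears. On that set, an integral formula for entropy contradicts the R\'enyi condition. No union bound over large alternatives is needed.

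\paragraph{Proof overview of Theorem \ref{thm:exact}.}
In model \eqref{eq:model} we show that the R\'enyi conditions follow from the swap condition, which settles bounded $K$. If $K\to\infty$ with $Ks$ bounded, every tuple is nearly recovered, and a union bound over nearby matchings finishes. Any remaining views are matched one at a time to the recovered centroids. The parameter $\theta$, used as in Gallager's bound \cite{Gal65}, accounts for the fact that all views share the same closest pairs of latent points. The converse exhibits an improving swap.

\appendix

\section{Proofs for the all-or-nothing transition}

Multiply the data by $\sqrt s$. Given $\Pi_*$, the true tuples are independent $K\times d$ matrices with law $p=\cN(0,\Sigma)^{\otimes d}$, where $\Sigma=I+s\1\1^\top$. An arbitrary tuple induces a partition $\cP$ of the views, according to which true tuple each of its points belongs to. Its features then have law $p_\cP$. Let
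\[
F_k=\frac d2\big[k\log(1+s)-\log(1+ks)\big]=\frac d2\sum_{j=2}^k\log(1+\gamma_j),\qquad J_k=\frac{F_k}{k-1}.
\]
Then $D(p\|p_\cP)=F_K-\sum_{B\in\cP}F_{|B|}$. The sequence $\gamma_k$ increases to $s$, and $\gamma_k\ge\frac{k-1}{K-1}\gamma$ for $k\le K$. So $J_k$ is nondecreasing, and by concavity of the logarithm,
\begin{equation}\label{eq:J}
\frac d4\log(1+\gamma)\le J\le\frac d2\log(1+\gamma).
\end{equation}
We also use the following fact. If $Q,Q'$ are centered Gaussian laws with covariances $\Gamma\preceq M\Gamma'$, where $M\ge1$, then
\begin{equation}\label{eq:var}
\Var_Q\log(dQ/dQ')\le2M\,D(Q\|Q').
\end{equation}
This follows by summing $(x-1)^2\le2M(x-1-\log x)$ over the eigenvalues $x$ of $\Gamma'^{-1}\Gamma$. When $Q'=Q_\cP$ we may take $M=K$.

We pass to subsequences freely. Constants $c,C>0$ may depend on fixed parameters.

\subsection{The positive result}

\begin{lemma}\label{lem:discard}
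For $L\ge16$ let $K'=\min\{K,\lceil L/\min(1,s)\rceil\}$. Then $\gamma_{K'}\ge(1-2/L)\gamma$ and $J_{K'}\ge(1-4/\sqrt L)J$.
\end{lemma}

\begin{proof}
Assume $K'<K$. If $k\ge M/\min(1,s)$, then $\gamma_k/s=1-\frac{1+s}{1+ks}\ge1-2/M$. Taking $M=L$ proves the first claim. Taking $M=\sqrt L$ shows that $\log(1+\gamma_k)\ge(1-2/\sqrt L)\log(1+s)$ for all but a fraction $2/\sqrt L$ of the indices $2\le k\le K'$. Since $J\le\frac d2\log(1+s)$, the second claim follows.
\end{proof}

Along a subsequence, either $K'$ is bounded, or $K'\to\infty$ and $K's\le L+1$.

\begin{lemma}\label{lem:close}
Suppose $K\to\infty$, $\lambda=Ks\le L$ for a fixed $L$, and $J\ge(1+\eps)\log n$. With probability $1-o(1)$, every tuple of a posterior sample shares more than $(1-\delta)K$ points with some true tuple.
\end{lemma}

\begin{proof}
For real $k\in[1,K]$ let $\varphi(k)=F_k/k$. Then $\varphi(1)=0$ and
\[
\varphi'(k)=\frac d2\int_0^s\frac{u\,du}{(1+ku)^2}\in\Big[\frac{ds^2}{4(1+L)^2},\frac{ds^2}4\Big].
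\]
Put $\Phi=\varphi(K)\ge(1+\eps/2)\log n$. It follows that $d\lambda^2\asymp K\Phi$, that $\varphi(k)\le C\Phi k/K$, and that $\Phi-\varphi(k)\ge c\Phi(1-k/K)$.

Fix a small $\eta>0$. Call a tuple with feature matrix $y$ \emph{good} if $\|yy^\top/d-\Sigma\|_{\rm op}\le\eta\lambda$. For a true tuple,
\[
\|yy^\top/d-\Sigma\|_{\rm op}\le C\|\Sigma\|_{\rm op}\Big(\sqrt{\tfrac{K+u}d}+\tfrac{K+u}d\Big)
\]
with probability at least $1-2e^{-u}$ \cite[Theorem 4.6.1]{Ver18}. Take $u=c\eta^2d\lambda^2$, which is at least of order $K\log n$. Then all true tuples are good with probability $1-o(1)$. The same holds for the tuples of a posterior sample, since $(\Pi,Y)$ and $(\Pi_*,Y)$ have the same law.

It remains to exclude good tuples whose induced partition $\cP$ has all blocks of size at most $(1-\delta)K$. Let $\Sigma_\cP$ be the block-diagonal part of $\Sigma$. The matrices $I-\Sigma_\cP^{-1}$ and $I-\Sigma^{-1}$ are positive semidefinite with trace at most $\lambda$. So for good $y$,
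\[
\log\frac{p(y)}{p_\cP(y)}=D(p\|p_\cP)+\frac d2\tr\big[(\Sigma_\cP^{-1}-\Sigma^{-1})(yy^\top/d-\Sigma)\big]\ge D(p\|p_\cP)-\eta d\lambda^2.
\]
The tuple is therefore good with probability at most $\exp(-D(p\|p_\cP)+C\eta K\Phi)$.

Fix a small $\zeta>0$, and suppose the blocks of size at least $\zeta K$ contain $k$ views in total. Then
\[
D(p\|p_\cP)=\sum_B|B|\big(\Phi-\varphi(|B|)\big)\ge c\delta k\Phi+(1-C\zeta)(K-k)\Phi.
\]
There are at most $(n+1)^{1/\zeta}(1+1/\zeta)^Kn^{K-k}=n^{K-k+o(K)}$ such tuples. To see this, list the true tuples behind the large blocks, assign each view to one of them or to none, and choose the remaining points freely. Now take $\zeta$ and then $\eta$ small. The expected number of these tuples that are good, summed over $k$, is at most $e^{-cK\Phi}=o(1)$.
\end{proof}

The converse needs the positive result in a slightly more general form.

\begin{proposition}\label{prop:all}
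Let the coordinates have signal-to-noise ratios $s_1,\dots,s_d$ that are either all equal or all at least $1$. Let $J$ be the sum of the corresponding one-coordinate values. If $J\ge(1+\eps)\log n$, then $q_{\max}\to1$.
\end{proposition}

\begin{proof}
Discarding views cannot increase $q_{\max}$. By Lemma~\ref{lem:discard}, applied to each coordinate, we may decrease $\eps$ and assume that either $K$ is bounded or Lemma~\ref{lem:close} applies. In the second case $q\to1$, because $\delta$ is arbitrary, and we conclude by \eqref{eq:q}.

Suppose $K$ is bounded. Accept a tuple if $\log(p/p_\cP)\ge(1+\eps/2)(r-1)\log n$ for every partition $\cP$ with $r\ge2$ blocks. Since $F_k\le(k-1)J$, we have $D(p\|p_\cP)\ge(r-1)J$. By \eqref{eq:var} and Chebyshev's inequality, the true tuple through $(0,1)$ is accepted with probability $1-o(1)$. At most $n^{r-1}$ tuples through $(0,1)$ induce a given $\cP$, and each is accepted with probability at most $n^{-(1+\eps/2)(r-1)}$. So with probability $1-o(1)$ the true tuple is the only accepted tuple through $(0,1)$.
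\end{proof}

Together with \eqref{eq:q}, this proves Theorem~\ref{thm:aon}(ii).

\subsection{The negative result}

\begin{proof}[Proof of Theorem \ref{thm:aon}(i)]
Write $w=\langle\1\{\ov(\Pi,\Pi_*)\ge\delta\}\rangle$ and $\xi=\eps\delta^2nK\log n/100$. Fix a small $\eta>0$.

\medskip\noindent\underline{Fresh coordinates.}
Append $d'$ coordinates $Y'$ with the same matching and with signal-to-noise ratio $s'=\min(s,1)$. Let $\gamma'\le1$ be the corresponding value of $\gamma$. Take the least $d'$ for which the new total $J^+$ is at least $(1+\eta)\log n$. By \eqref{eq:J},
\begin{equation}\label{eq:fresh}
J^+=(1+\eta)\log n+O(1),\qquad 2\eps\log n\le d'\gamma'\le C\log n.
\end{equation}
Rescale every coordinate to unit variance. Given $(\Pi_*,Y)$, the columns of $Y'$ are independent with law $\cN(0,\Sigma_*)$, where $\Sigma_*=I+\rho A_{\Pi_*}$ and $\rho=s'/(1+s')$.

Let $Z$ and $Z^+$ be the densities of $Y$ and $(Y,Y')$ with respect to standard Gaussian measure. Then
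\[
\EE\log Z^+=n(K-1)J^+-(K-1)\log n!+H(\Pi_*\mid Y,Y').
\]
Apply Proposition~\ref{prop:all} and Fano's inequality to the partner of each point of view $0$ in each other view. This shows that the conditional entropy is $o(nK\log n)$. Hence $\EE\log Z^+\le(\eta+o(1))nK\log n$. Since $\PP(Z^+\le e^{-x})\le e^{-x}$, the negative part of $\log Z^+$ has mean at most $1$. Markov's inequality gives
\begin{equation}\label{eq:Zplus}
\PP(\log Z^+>\xi)\le100\eta/(\eps\delta^2)+o(1).
\end{equation}

\medskip\noindent\underline{Predicting the fresh coordinates.}
Let $u=\delta\rho/(2+2K\rho)$, so that $uK\le1/2$. For each matching $\Pi$, the function
\[
f_\Pi(Y')=\det(I-uA_\Pi)^{d'/2}\exp\Big(\frac u2\tr Y'^\top A_\Pi Y'\Big)
\]
is a probability density with respect to standard Gaussian measure. Therefore $G=Z\langle f_\Pi(Y')\rangle$ is also such a density, where the posterior is taken given $Y$ only. By Markov's inequality, outside an event of probability $2e^{-\xi}$,
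\begin{equation}\label{eq:markov}
Z\ge e^{-\xi}\qquad\text{and}\qquad G\le e^\xi Z^+.
\end{equation}

Let $\bar A$ be the posterior mean of $A_\Pi$ conditioned on $\ov(\Pi,\Pi_*)\ge\delta$. Using $\tr A_\Pi=0$ and $\log(1-x)\ge-x-x^2$ for $x\le1/2$, Jensen's inequality gives
\[
\log\langle f_\Pi(Y')\rangle\ge\log w+T,\qquad T=\frac u2\tr Y'^\top\bar AY'-\frac{d'u^2}2nK(K-1).
\]
The matrix $\bar A$ is a function of $(\Pi_*,Y)$. It has zero diagonal and satisfies $\tr\bar AA_{\Pi_*}\ge\delta nK(K-1)$. Since $u\le\delta\rho/2$ and $s'/2\le\rho\le s'$,
\[
\EE[T\mid\Pi_*,Y]\ge\frac{d'u\rho\delta}4nK(K-1)\ge\frac{\delta^2}{32}nKd'\gamma'\ge6\xi.
\]
The matrix $B=u\Sigma_*^{1/2}\bar A\Sigma_*^{1/2}$ satisfies $\|B\|_{\rm op}\le K$ and $\|B\|_F^2\le\rho^2nK^2$. Also $d'\rho^2\le3d'\gamma'\le C\log n$. The Hanson--Wright inequality \cite[Theorem 6.2.1]{Ver18} now gives $T\ge5\xi$ outside an event of probability $2e^{-cn\log n}$.

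On this event and \eqref{eq:markov}, we have $\log w\le\log Z^+-3\xi$. Hence
\begin{equation}\label{eq:w}
\PP(w>e^{-\xi})\le\PP(\log Z^+>2\xi)+Ce^{-cn\log n}.
\end{equation}
The variable $w$ does not depend on $\eta$. So the first assertion follows from \eqref{eq:Zplus} by letting $\eta\downarrow0$.

\medskip\noindent\underline{The bound in expectation.}
Suppose $s\le1$. Then all $d^+=d+d'$ coordinates have the same law, and \eqref{eq:J} gives $d^+\gamma\le C\log n$ and $d^+\ge\log n$. Condition on $\Pi_*$, which does not affect the law of $Z^+$. Write $Y^+=(Y,Y')=\Sigma_*^{1/2}\Xi$ with $\Xi$ standard Gaussian, and put $\lambda=Ks$. We have
\[
\nabla\log Z^+=\big\langle I-(I+\rho A_\Pi)^{-1}\big\rangle Y^+,
\]
now with the posterior given $Y^+$. The averaged matrices have operator norm at most $2\lambda/(1+\lambda)$, and $\|\Sigma_*\|_{\rm op}\le1+\lambda$. So on the convex set $\{\|Y^+\|_F^2\le4nKd^+\}$, the map $\Xi\mapsto\log Z^+$ has squared Lipschitz constant at most
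\[
16nKd^+\frac{\lambda^2}{1+\lambda}\le CnK^2\log n.
\]
By Gaussian concentration, the complement of this set has probability at most $\exp(-cnKd^+/(1+\lambda))\le e^{-cn\log n}$. Extend the map to all of space with the same Lipschitz constant. For a small fixed $\eta$, the extension has median at most $\xi$ by \eqref{eq:Zplus}. Gaussian concentration then gives $\PP(\log Z^+>2\xi)\le Ce^{-cn\log n}$, and \eqref{eq:w} bounds $\EE w$.
\end{proof}

\section{Proofs for general feature laws}\label{app:general}

We begin with three facts about $R_\cP$. First, put $\beta=1/r$ and $\alpha=1-\beta$. The minimum of $\alpha D(Q\|P)+\beta D(Q\|v)$ over $Q$ is $-\log\int P^\alpha v^\beta$, attained at $Q\propto P^\alpha v^\beta$. As noted in \cite{WH26}, this gives
\begin{equation}\label{eq:renyi}
\alpha R_\cP=-\log\sup_v\int P^\alpha v^\beta,
\end{equation}
where $v$ ranges over probability laws that are products over the blocks of $\cP$.

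Second, if $P$ is a centered nondegenerate Gaussian, the supremum may be restricted to centered Gaussian $v$. This is Lieb's theorem \cite[Theorem 6.2]{Lie90} for the Gaussian kernel $P^\alpha$ and the functions $v_B^\beta\in L^r$.

Third, $R_\cP$ adds over independent coordinates, as $C_S$ clearly does. Product laws $Q$ give one inequality. For the other, apply the chain rule to both divergences for a law $Q$ of two groups of coordinates $(x,x')$. Given $x$, the law $Q_\cP$ makes the blocks of $x'$ independent. Among such product laws, the closest to $Q(\cdot\mid x)$ is the product of its own block marginals.

\subsection{Small components}

Let $\cV_1,\cV_2$ be two families, each consisting of disjoint tuples. Their \emph{graph} is the bipartite multigraph on $\cV_1\sqcup\cV_2$ with one edge for each point covered by both families. All degrees are at most $K$. For $V\subseteq\cV_i$, let $P^V$ be the law under which the tuples of $V$ are independent with law $P$. We will use the following observation twice.

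\begin{quote}
($\ast$) Let $S$ be a nonempty set of vertices of degree $K$, all of whose neighbors lie in $S\cup\{w\}$, where $w\notin S$. Then $S$ or $S\cup\{w\}$ is a union of components.
\end{quote}
Indeed, counting the edges at the two sides of $S$ shows that the number of edges from $S$ to $w$ is a multiple of $K$. So it is $0$ or $K$.

\begin{lemma}\label{lem:tensor}
Suppose $\cV_1$ and $\cV_2$ each have $m\ge2$ tuples, cover the same points, and have a connected graph. Then $\Bh(P^{\cV_1},P^{\cV_2})\le e^{-mC_*/2}$.
\end{lemma}

\begin{proof}
Bhattacharyya coefficients converge along refining finite quantizations that generate the Borel sets. So we may take the feature spaces to be finite. Regard $z=\sqrt P$ as a tensor with $K$ indices, and let $z_S$ be its matrix form with rows indexed by the views in $S$. For nonempty proper $S$,
\[
\|z_S\|_{\rm op}^4\le\|z_S^\top z_S\|_F^2=e^{-C_S}\le\kappa:=e^{-C_*}.
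\]
The coefficient we must bound is the contraction of $2m$ copies of $z$ along the edges of the graph.

By ($\ast$) the graph has no cut vertex. So it has an $st$-numbering \cite{LEC67}: an ordering $v_1,\dots,v_{2m}$ in which every vertex but the first has an earlier neighbor, and every vertex but the last has a later neighbor. We contract in this order, in the manner of \cite{MS12}.

The vertices $v_1,v_2$ share a nonempty proper set of views, so their contraction has Frobenius norm at most $\kappa^{1/2}$. The same holds for $v_{2m-1},v_{2m}$. Each of the other $2m-4$ vertices acts as some $z_S$ tensored with an identity, so it multiplies the norm by at most $\kappa^{1/4}$. Cauchy--Schwarz gives the bound $\kappa\cdot\kappa^{(2m-4)/4}=\kappa^{m/2}$.
\end{proof}

\subsection{Large components}

Let $h(U)$ be the Shannon entropy of a finite set $U$ of finitely valued random variables. For $x\ge0$, call a nonempty set $U$ \emph{$x$-connected} if $\sum_{B\in\cP}h(B)-h(U)\ge(|\cP|-1)x$ for every partition $\cP$ of $U$. The next lemma comes from the theory of the principal sequence of partitions \cite{Nar91,CAZ16}. We include its short proof.

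\begin{lemma}\label{lem:layer}
The union of two intersecting $x$-connected sets is $x$-connected. Hence the maximal $x$-connected subsets of $U$, called its $x$-components, partition $U$. If $c_x(U)$ is their number, then
\[
\sum_{e\in U}h(e)-h(U)=\int_0^\infty\big(|U|-c_x(U)\big)\,dx.
\]
\end{lemma}

\begin{proof}
Give a partition of $U$ the cost $\sum_B(h(B)-x)$, and let $\phi(x)$ be the least cost. Suppose an $x$-connected set $A\subseteq U$ meets the blocks $B_1,\dots,B_r$. Then
\[
h\Big(\bigcup_iB_i\Big)\le h(A)+\sum_i\big(h(B_i)-h(B_i\cap A)\big)\le\sum_ih(B_i)-(r-1)x,
\]
so merging these blocks does not increase the cost. Merging twice proves the first claim.

The blocks of an optimal partition are $x$-connected, so further merging shows that the partition into $x$-components is optimal. Thus the piecewise linear function $\phi$ has slope $-c_x(U)$ away from its breakpoints. Finally $\phi(0)=h(U)$, and $\phi(x)=\sum_eh(e)-x|U|$ for large $x$.
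\end{proof}

\begin{proposition}\label{prop:key}
For every $K$ and $\eps$ there is an integer $r_0$ with the following property. Let $\cV_1,\cV_2$ be finite families of disjoint tuples and let $t_0\in\cV_2\setminus\cV_1$. Suppose every vertex within distance $r_0$ of $t_0$ has degree $K$. Let $\ell>0$, and let $\mu$ be a joint law for the features of all the points such that
\begin{equation}\label{eq:adm}
D(\mu_V\|P^V)\le|V|\,\ell\qquad\text{for all }V\subseteq\cV_1\text{ and all }V\subseteq\cV_2.
\end{equation}
Then $\Theta(P)<(1+\eps)\ell$.
\end{proposition}

\begin{proof}
Suppose $\Theta(P)\ge(1+\eps)\ell$, and discard all components except that of $t_0$. Set
\[
\kappa=\frac{\eps\ell}2,\qquad L=\Big\lceil5+\frac8\eps\Big\rceil,\qquad\zeta=\frac\kappa{2(KL+1)},\qquad r_0=K(K+1)L+\Big\lceil\frac\ell\zeta\Big\rceil.
\]
Note that $r_0$ depends only on $K$ and $\eps$.

If the graph has at most $K(K+1)L$ vertices, then it is $K$-regular, with $m\ge2$ vertices on each side. Lemma~\ref{lem:tensor} gives
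\[
2m\ell\ge D(\mu\|P^{\cV_1})+D(\mu\|P^{\cV_2})\ge-2\log\Bh(P^{\cV_1},P^{\cV_2})\ge2m\Theta(P),
\]
a contradiction. So assume the graph has more than $K(K+1)L$ vertices.

\medskip\noindent\underline{Reduction to entropies.}
For a vertex $v$ put $g(v)=\ell-D(\mu_v\|P)\in[0,\ell]$. By \eqref{eq:adm} and the chain rule, $D(\mu_V\|\bigotimes_{v\in V}\mu_v)\le\sum_{v\in V}g(v)$ for every one-sided set $V$. By the definition of $R_\cP$, we have $D(\mu_v\|(\mu_v)_\cP)\ge(r-1)(g(v)+2\kappa)$ for every partition $\cP$.

Quantize the features to finitely many values, and let $h$ be entropy under $\mu$. Quantization can only decrease these divergences, and a fine enough quantization approximates them. So we may assume that
\begin{gather}
\sum_{v\in V}h(v)-h\Big(\bigcup_{v\in V}v\Big)\le\sum_{v\in V}g(v)\quad\text{for every one-sided }V,\label{eq:upper}\\
\text{every tuple $v$ is $(g(v)+\kappa)$-connected.}\label{eq:conn}
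\end{gather}

\medskip\noindent\underline{Choice of a core.}
Give $v$ the priority $g(v)-\zeta\dist(v,t_0)$. Insert the vertices one at a time in order of decreasing priority. Stop as soon as the inserted vertices have a connected component $\cC$ with at least $L$ vertices. Degrees are at most $K$, so $L\le|\cC|\le KL$. Let $N$ consist of $\cC$ and its neighbors. Then $|N|\le K(K+1)L$, and $N$ has diameter at most $KL+1$.

Some connected set of $L$ vertices contains $t_0$, and all its priorities are at least $-\zeta L$. So all priorities in $\cC$ are at least $-\zeta L$. It follows that $\cC$ lies within distance $L+\ell/\zeta\le r_0$ of $t_0$, and its vertices have degree $K$.

For $v\in N$, let $j(v)$ be the priority of $v$ plus the constant $\kappa+\zeta\dist(N,t_0)$. Let $y$ be the value of $j$ at the last vertex inserted. By the choice of $\zeta$,
\begin{equation}\label{eq:j}
g+\kappa/2\le j\le g+\kappa\ \text{ on }N,\qquad j\ge y\ \text{ on }\cC,\qquad j\le y\ \text{ on }N\setminus\cC.
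\end{equation}
In particular $0<y\le\ell+\kappa$. Let $U$ be the set of points in the tuples of $\cC$. Each point of $U$ lies in exactly two tuples of $N$. We bound
\[
T=\sum_{v\in N}h(v\cap U)-2h(U)
\]
from above and below.

\medskip\noindent\underline{Upper bound.}
Let $V$ be either side of $N$. Its tuples cover $U$, so
\[
h\Big(\bigcup_{v\in V}v\Big)\le h(U)+\sum_{v\in V}\big(h(v)-h(v\cap U)\big).
\]
Insert this in \eqref{eq:upper} and add the two sides. We obtain $T\le\sum_{v\in N}g(v)$.

\medskip\noindent\underline{Lower bound.}
Apply Lemma~\ref{lem:layer} to each term of $T$. The single-point terms cancel, leaving
\[
T=\int_0^\infty\Big(\sum_{v\in N}c_x(v\cap U)-2c_x(U)\Big)dx.
\]
If $x<y$, every tuple of $\cC$ is $x$-connected by \eqref{eq:conn} and \eqref{eq:j}. Since $\cC$ is connected, $c_x(U)=1$. So the integrand is at least $|N|-2$.

If $x>y$, call $v\in N$ \emph{active} when $j(v)\ge x$. An active tuple belongs to $\cC$ and lies inside a single $x$-component of $U$. We claim that every $x$-component $A$ of $U$ meets at least two inactive tuples of $N$. Suppose it meets at most one, say $w$. Each point of $A$ lies in two tuples, so the set $S$ of active tuples contained in $A$ is nonempty. All neighbors of $S$ meet $A$, so they lie in $S\cup\{w\}$. By ($\ast$) the whole graph lies in $N$, contrary to its size. This proves the claim.

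Now $c_x(v\cap U)$ is at least the number of $x$-components of $U$ that meet $v$. So for $x>y$ the integrand is at least the number of active tuples. Altogether,
\[
T\ge y(|N|-2)+\sum_{v\in N}(j(v)-y)_+\ge\sum_{v\in N}j(v)-2y\ge\sum_{v\in N}g(v)+\frac{\kappa L}2-2(\ell+\kappa).
\]
Since $L>4(\ell+\kappa)/\kappa=4+8/\eps$, this contradicts the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $\ell=(1+\eps/3)\log n$. In parts (i) and (iii) we have $\Theta(P)\ge(1+\eps/2)\ell$. Let $r_0$ be given by Proposition~\ref{prop:key} for $\eps/2$.

\begin{proof}[Proof of (i)]
Let $\Pi$ be a posterior sample. When $\Pi\ne\Pi_*$, choose $t_0\in\Pi\setminus\Pi_*$ by a fixed rule. Keep the tuples within distance $r_0+1$ of $t_0$ in the graph of $(\Pi_*,\Pi)$. Up to relabeling points within their views, there are at most $C_{K,\eps}$ possible rooted configurations.

Suppose one of them occurs with probability at least $n^{-\eps/3}$. Identify each occurrence with a fixed copy, and let $\mu$ be the conditional law of the features on this copy. Let $V$ be a set of tuples on one side, and let $A$ be a measurable set. Since $(\Pi,Y)$ and $(\Pi_*,Y)$ have the same law, the tuples of either matching carry $n$ i.i.d.\ samples from $P$. A union bound over the choice of $|V|$ of them gives
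\[
n^{-\eps/3}\mu_V(A)\le n^{|V|}P^V(A).
\]
So \eqref{eq:adm} holds, contradicting Proposition~\ref{prop:key}. Hence $\PP(\Pi\ne\Pi_*)\le C_{K,\eps}n^{-\eps/3}$. The prior is uniform, so maximum likelihood does at least as well.
\end{proof}

\begin{proof}[Proof of (ii)]
Translate a Gaussian $P$ so that it is centered. In the product case, note that $d=O(\log n)$. Along a subsequence, one of the following two cases holds.

\medskip\noindent\underline{Case:} $C_S=C_*\le(2-2\eps)\log n$ for a fixed $S$.
Let $\Lambda_{ij}$ be the likelihood ratio, against the truth, of exchanging the $S$-components of objects $i$ and $j$. Under the law proportional to $\sqrt{(P\otimes P)P^{[S]}}$, the variable $\log\Lambda_{12}$ is symmetric with variance $O(\log n)$. In the product case this holds because it is a sum of $d$ i.i.d.\ terms with exponential moments. In the Gaussian case, choose coordinates in which the two precision matrices are $\diag(1\pm a_k)$. The variance is then $2\sum_ka_k^2$, while $C_S=-\frac14\sum_k\log(1-a_k^2)$.

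Undoing the change of measure gives $\PP(\Lambda_{12}\ge1)\ge e^{-C_*}n^{-o(1)}$. Lemma~\ref{lem:tensor} with $m=3$ gives
\[
\PP(\Lambda_{12}\ge1,\ \Lambda_{13}\ge1)\le\EE\sqrt{\Lambda_{12}\Lambda_{13}}\le e^{-3C_*/2}.
\]
By Chebyshev's inequality, the number of pairs with $\Lambda_{ij}\ge1$ tends to infinity in probability. So the posterior mass of $\Pi_*$ tends to zero in probability. The success probability of any estimator is at most the square root of the expectation of this mass.

\medskip\noindent\underline{Case:} $R_\cP\le(1-\eps)\log n$ for a fixed $\cP$ with $r$ blocks.
Choose $Q$ so that $a=D(Q\|P)$ and $b=D(Q\|Q_\cP)/(r-1)$ satisfy $a+b\le(1-\eps/2)\log n$. In the product case take $Q$ to be the $d$-th power of a fixed law. In the Gaussian case take $Q\propto P^\alpha v^\beta$ with $v$ Gaussian, so that the covariance of $Q$ is at most twice that of $P$.

Under $Q$, both $\log(dQ/dP)$ and $\log(dQ/dQ_\cP)$ are within $o(\log n)$ of their means in probability. This follows from the law of large numbers or from \eqref{eq:var}. Put $\eta=\eps/8$. Conditioning $Q$ on an event of probability at least $1/2$, we obtain a law $\tilde Q$ with
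\[
\tilde Q\le2e^an^\eta P,\qquad\tilde Q\le2e^{(r-1)b}n^\eta Q_\cP.
\]
So we can sample from $P$ by marking each object with probability $e^{-a}n^{-\eta}/2$ and drawing the marked objects from $\tilde Q$. With probability $1-o(1)$ there are $m\ge n^{1-\eta}e^{-a}/4$ marked objects.

Reveal the marks, all unmarked tuples, and the matchings inside each block of $\cP$. There remain $(m!)^{r-1}$ equally likely hypotheses. Under each, the law of the marked data is at most $(2e^{(r-1)b}n^\eta)^m$ times one common probability law. The success probability is therefore at most $[2n^\eta(e^{b+1}/m)^{r-1}]^m$. This is $o(1)$, since $e^b/m\le4n^{\eta-\eps/2}$.
\end{proof}

\begin{proof}[Proof of (iii)]
For a family $V$ of disjoint tuples, let $\widehat\Gamma_V$ be the Gram matrix of its points divided by $d$. Put $\Delta(V)=D(\cN(0,\widehat\Gamma_V)^{\otimes d}\|P^V)$. Call $V$ \emph{admissible} if $\Delta(V')\le|V'|\ell$ for all $V'\subseteq V$.

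Suppose $V$ consists of a bounded number of true tuples, and let $k=K|V|$. After whitening, the Wishart density of $\widehat\Gamma_V$ is $c_d\det(\widehat\Gamma_V)^{-(k+1)/2}e^{-\Delta(V)}$. Here Stirling's formula gives $c_d\sim C_kd^{k(k+1)/4}$. So $\EE e^{\theta\Delta(V)}=c_d/c_{(1-\theta)d}=O(1)$ for fixed $\theta<1$. Take $\theta(1+\eps/3)>1$ and apply a union bound. With probability $1-o(1)$, all families of true tuples up to any fixed size are admissible.

The algorithm is a local consistency test of the kind used in pebble games \cite{KV95}. Call $V$ \emph{$0$-extendable} if it is admissible. Call it \emph{$(i+1)$-extendable} if it is admissible and every uncovered point lies in a tuple $t$, disjoint from those of $V$, such that $V\cup\{t\}$ is $i$-extendable. With $M=(K+1)^{r_0+1}$, output all tuples $t$ for which $\{t\}$ is $M$-extendable. This takes $n^{O(KM)}d$ operations. On the event above, every true tuple is output.

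Suppose a false tuple $t_0$ is output. Start from $V=\{t_0\}$. As long as some true tuple within distance $r_0$ of $t_0$ in the graph of $(\Pi_*,V)$ has an uncovered point, extend $V$ to cover that point. All added tuples are within distance $r_0+1$ of $t_0$, so the process ends within $M$ steps.

Now let $\cV_2=V$, and let $\cV_1$ consist of the true tuples meeting $V$. Let $\mu=\cN(0,\widehat\Gamma_{\cV_1})^{\otimes d}$. Both families are admissible, so \eqref{eq:adm} holds. This contradicts Proposition~\ref{prop:key}.
\end{proof}

\section{Proofs for exact recovery in the geometric model}

We return to model \eqref{eq:model}, rescaled as in Appendix A, and write $\lambda=Ks$. The likelihood of a matching is an increasing function of $\sum_{t\in\Pi}\|\sum_{e\in t}Y_e\|^2$.

\subsection{Two inequalities}

\begin{lemma}\label{lem:bh}
Let $\PP_\Pi$ be the law of the data given the matching $\Pi$. For $t\in\Pi$, let $w_t$ be the number of ordered pairs of points of $t$ that $\Pi'$ separates. Then
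\[
\Bh(\PP_\Pi,\PP_{\Pi'})\le\prod_{t\in\Pi}\Big(1+\frac{\gamma w_t}{2(K-1)}\Big)^{-d/4}.
\]
In particular, $C_*\ge\frac d2\log(1+\gamma)$.
\end{lemma}

\begin{proof}
The two column covariances are $I+\lambda UU^\top$ and $I+\lambda U'U'^\top$, where the columns of $U$ and $U'$ are the normalized indicators of the tuples. The matrix $M=U^\top U'$ has entries $|t\cap t'|/K$ and is doubly stochastic. The Gaussian formula for $\Bh$ and Sylvester's determinant identity give
\[
\Bh(\PP_\Pi,\PP_{\Pi'})=\det(I+H)^{-d/2},\qquad H=\frac{\lambda^2}{4(1+\lambda)}(I-MM^\top).
\]
The matrix $H$ is a weighted graph Laplacian with $H_{tt}=\gamma w_t/(4(K-1))$. Delete its zero rows and columns, and let $\Delta=2\diag(H)$. Then $H=\Delta^{1/2}B^2\Delta^{1/2}$, where $0\preceq B\preceq I$ and $B^2$ has diagonal entries $1/2$. For a unit eigenvector $v$ of $B\Delta B$, concavity gives $\log(1+v^\top B\Delta Bv)\ge v^\top B\log(I+\Delta)Bv$. Summing over an orthonormal eigenbasis,
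\[
\log\det(I+H)=\log\det(I+B\Delta B)\ge\frac12\sum_t\log(1+2H_{tt}).
\]
For the last claim, note that a swap has $w_t\ge2(K-1)$ for two tuples.
\end{proof}

\begin{lemma}\label{lem:renyi}
Every partition $\cP$ satisfies $R_\cP\ge\frac d4\log(1+\gamma)$.
\end{lemma}

\begin{proof}
By additivity, take $d=1$. In \eqref{eq:renyi}, let $v$ be a centered Gaussian product law. Passing to the normalized block sums can only increase the integral. It turns $p$ into $\cN(0,\bar\Sigma)$, where $\bar\Sigma_{BB'}=\1\{B=B'\}+s\sqrt{|B||B'|}$. It turns $v$ into a Gaussian law with diagonal precision matrix $\diag(x_B)$. Hence
\[
-2\log\int p^\alpha v^\beta\ge\log\det\big(\alpha\bar\Sigma^{-1}+\beta\diag(x_B)\big)+\alpha\log\det\bar\Sigma-\beta\sum_B\log x_B.
\]
Let the random set $A$ contain each block independently with probability $\beta$, and put $\xi=\sum_{B\in A}|B|$. Expanding by rows and using Jacobi's formula for complementary minors, the first determinant equals $\EE[(1+s\xi)\prod_{B\in A}x_B]/\det\bar\Sigma$. With $f(x)=\log(1+sx)$, Jensen's inequality gives
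\[
2\alpha R_\cP\ge\EE f(\xi)-\beta f(K).
\]

Since $\log(1+\gamma)=f(1)+f(K-1)-f(K)$, it suffices to prove
\begin{equation}\label{eq:f}
\EE f(\xi)-\beta f(K)-\frac\alpha2\big[f(1)+f(K-1)-f(K)\big]\ge0.
\end{equation}
For $0\le x\le K$ we have $f(x)=xf'(K)+\int_0^K\min(x,u)|f''(u)|\,du$. So the left side of \eqref{eq:f} equals $\int_0^KG(u)|f''(u)|\,du$, where
\[
G(u)=\EE\min(\xi,u)-\beta u-\frac\alpha2\min(u,1,K-u).
\]
On $[0,1]$ we have $G(u)=u\alpha(\frac12-\alpha^{r-1})\ge0$. On $[1,K-1]$ the function $G$ is concave. On $[K-1,K]$ it is linear, with $G(K)=0$. So for some $u_0$, we have $G\ge0$ on $[0,u_0]$ and $G\le0$ on $[u_0,K]$. As $|f''|$ is decreasing, the left side of \eqref{eq:f} is at least $|f''(u_0)|\int_0^KG$. Finally,
\[
\int_0^KG=\frac\alpha2\Big[\frac1r\sum_B|B|(K-|B|)-(K-1)\Big]\ge0.\qedhere
\]
\end{proof}

\subsection{The positive result}

\begin{proof}[Proof of Theorem \ref{thm:exact}(ii)]
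Maximum likelihood is optimal, so it suffices to find one successful estimator. Take $K'$ from Lemma~\ref{lem:discard} with $L$ large. Since $\log(1+cx)\ge c\log(1+x)$ for $c\in[0,1]$, there is $\theta\in(0,1]$, depending on $n$, with
\begin{equation}\label{eq:theta}
\frac d2\log(1+\theta\gamma_{K'})\ge(1+\eps/2)\log(n^2K^\theta).
\end{equation}

\medskip\noindent\underline{The first $K'$ views.}
If $K'$ is bounded, Lemmas~\ref{lem:bh} and~\ref{lem:renyi} give $\Theta\ge(1+\eps/2)\log n$ for these views, and Theorem~\ref{thm:general}(i) applies.

Otherwise we may assume $K'\to\infty$ and $K's\le L+1$. In this step we rename $K'$ as $K$. Then $\gamma\to0$, and \eqref{eq:theta} gives $d\gamma/2\ge(1+\eps/2)\log(n^2K)$. By \eqref{eq:J}, Lemma~\ref{lem:close} applies. So with probability $1-o(1)$ a posterior sample is \emph{close}, meaning that each of its tuples shares more than $(1-\delta)K$ points with a true tuple.

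For $\delta<1/2$, this pairs the tuples of a close matching $\Pi'$ bijectively with the true tuples. Thus $\Pi'$ is obtained from $\Pi_*$ by one permutation in each view. Suppose these permutations move $m_a$ points in view $a$, and $e_t<\delta K$ points of the true tuple $t$. Then $w_t\ge2(1-\delta)Ke_t$ and $\gamma e_t\le\delta(L+1)$. For small $\delta$, Lemma~\ref{lem:bh} gives
\[
\Bh(\PP_{\Pi_*},\PP_{\Pi'})\le\exp\Big(-\frac{d\gamma(1-\delta)}{4(1+\delta(L+1))}\sum_te_t\Big)\le\big(n\sqrt K\big)^{-(1+\eps/4)\sum_am_a}.
\]
The posterior mass of $\Pi'$ is at most the square root of its likelihood ratio against $\Pi_*$. So the left side bounds the probability of sampling $\Pi'$.

At most $n^m$ permutations move exactly $m$ points, and none moves exactly one. Put $x=n^{-\eps/4}K^{-1/2}$. The total probability of sampling a close $\Pi'\ne\Pi_*$ is at most $(1+\sum_{m\ge2}x^m)^K-1=o(1)$.

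\medskip\noindent\underline{The remaining views.}
Let $Z_1,\dots,Z_n$ be the sums of the true tuples over the first $K'$ views, scaled to be standard Gaussian. By the first step we know them with probability $1-o(1)$. Given the $Z_i$, any further view is, up to scaling, a shuffled copy of the vectors $\sqrt{\gamma'}Z_i$ plus independent standard Gaussian noise. Here $\gamma'=\gamma_{K'+1}\ge\gamma_{K'}$. Match this view to the $Z_i$ by linear assignment.

Let $B$ be the matrix with zero diagonal and off-diagonal entries $B_{ij}=\exp(-\gamma'\|Z_i-Z_j\|^2/8)$. By the Gaussian tail bound, a given cycle scores at least as well as the truth with conditional probability at most the product of the $B_{ij}$ along it. So the conditional probability of an error in any view is at most
\[
K\sum_{k\ge2}\tr B^k\le K\sum_{k\ge2}\|B\|_F^k.
\]
By subadditivity of $x\mapsto x^\theta$ and \eqref{eq:theta},
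\[
\EE\big(K\|B\|_F^2\big)^\theta\le K^\theta n^2(1+\theta\gamma')^{-d/2}\le n^{-\eps}.
\]
Since $\min(1,x)\le x^\theta$, it follows that $K\|B\|_F^2\to0$ in probability. This completes the proof.
\end{proof}

\subsection{The negative result}

Let $\mathcal A$ be the set of $K\times d$ matrices $z$ whose rows satisfy $\langle z_a,\sum_{a'\ne a}z_{a'}\rangle<0$ for some $a$. Let $y_1,\dots,y_n$ be the features of the true tuples. If $(y_i-y_j)/\sqrt2\in\mathcal A$, then exchanging objects $i$ and $j$ in view $a$ strictly increases the likelihood. The matrix $(y_i-y_j)/\sqrt2$ has law $p$.

\begin{lemma}\label{lem:swap}
If $\sE\le1-\eps$, then $p(\mathcal A)\ge cn^{-2+\eps}$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. Constants may depend on $\eta$, but not on $K,d,s$. We first show that, for all $u\in(0,1]$,
\begin{equation}\label{eq:swap}
p(\mathcal A)\ge c\,\PP(\chi_d^2\le ud)\,\min\big\{1,Ke^{-(1+\eta)^5u\gamma d/2}\big\}.
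\end{equation}
The Gaussian tail $\bar\Phi$ satisfies $\bar\Phi(x)\ge ce^{-(1+\eta)x^2/2}$ for $x\ge0$. Let $K_0=K_0(\eta)$ be large.

Suppose $K\le K_0$, and use only $a=0$. Given the standardized sum $Z$ of the other rows, the event has probability $\bar\Phi(\sqrt\gamma\|Z\|)$. This proves \eqref{eq:swap}.

Suppose $K>K_0$. Write $z_a=\bar z+\xi_a$, where $\bar z$ is the mean row, which is independent of the $\xi_a$. Condition on $\bar z$, and write $\|\bar z\|^2=vd(1+\lambda)/K$. Then $vd\sim\chi^2_d$, and we restrict to $v\le u$. The variables $g_a=-\langle\xi_a,\bar z\rangle/\|\bar z\|$ are distributed as $G_a-\bar G$, for i.i.d.\ standard Gaussians $G_a$ with mean $\bar G$.

Choose $a$ to maximize $g_a$. The component of $\xi_a$ orthogonal to $\bar z$ is independent of these variables. With probability at least $c$, its squared norm is at least $\frac{K-1}K(d-1)$. If also $g_a\ge1$, then $\|\xi_a\|^2\ge\frac{K-1}Kd$, and since $v\le1$,
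\begin{align*}
\Big\langle z_a,\sum_{a'\ne a}z_{a'}\Big\rangle&=(K-1)\|\bar z\|^2-(K-2)g_a\|\bar z\|-\|\xi_a\|^2\\
&\le\frac{K-1}Kvd\lambda-(K-2)g_a\sqrt{vd(1+\lambda)/K}.
\end{align*}
We have $\lambda^2/(K(1+\lambda))=K\gamma/(K-1)$. So for large $K_0$, the last expression is negative once $g_a\ge x:=\max\{1,(1+\eta)\sqrt{u\gamma d}\}$. For large $K_0$ we also have
\begin{align*}
\PP\big(\max_ag_a\ge x\big)&\ge\PP\big(\max_aG_a\ge(1+\eta)x\big)-\bar\Phi(\eta x\sqrt K)\\
&\ge\tfrac14\min\big\{1,K\bar\Phi((1+\eta)x)\big\}.
\end{align*}
This proves \eqref{eq:swap}.

Next let $\psi(u)=(u-1-\log u)/2$, so that $\psi(u)\ge(1-u)^2/4$ on $(0,1]$. A change of variance gives
\[
\PP(\chi_d^2\le ud)\ge e^{-d\psi(u)-(1-u)\sqrt d/2}\,\PP\big(d-\sqrt d\le\chi_d^2\le d\big)\ge ce^{-(1+\eta)d\psi(u)}.
\]
Put $\tilde d=(1+\eta)^5d$. The function in braces below is convex in $u$ and linear in $\theta$, so the minimax theorem gives
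\begin{align*}
-\log p(\mathcal A)&\le C+\inf_{0<u\le1}\ \sup_{0\le\theta\le1}\Big\{\tilde d\psi(u)+\theta\Big(\frac{u\gamma\tilde d}2-\log K\Big)\Big\}\\
&=C+\sup_{0\le\theta\le1}\Big\{\frac{\tilde d}2\log(1+\theta\gamma)-\theta\log K\Big\}.
\end{align*}
If $(1+\eta)^5(1-\eps)\le1-\eps/2$, this is at most $C+(2-\eps)\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(i)]
Write $\varpi=p(\mathcal A)$, and let $\phi(y)=\PP((y-y')/\sqrt2\in\mathcal A)$ for $y'\sim p$. Then $\phi$ is the image of $\1_{\mathcal A}$ under the Gaussian noise operator with correlation $1/\sqrt2$. By Nelson's hypercontractive inequality \cite{Nel73}, this operator is a contraction from $L^{1+\eta}(p)$ to $L^{1+2\eta}(p)$. Hence $\EE\phi^{1+2\eta}\le\varpi^{(1+2\eta)/(1+\eta)}$. With $u=4^{1/(2\eta)}\varpi^{1/(2+2\eta)}$, we get $\EE[\phi\1\{\phi>u\}]\le\varpi/4$.

Let $N$ count the pairs $i<j$ with $(y_i-y_j)/\sqrt2\in\mathcal A$ and $\phi(y_i),\phi(y_j)\le u$. Then $\EE N\ge\binom n2\varpi/2$ and $\Var N\le n^2\varpi+n^3u\varpi$. By Lemma~\ref{lem:swap}, for small fixed $\eta$,
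\[
\frac{\Var N}{(\EE N)^2}\le\frac C{n^2\varpi}+\frac C{n\,\varpi^{(1+2\eta)/(2+2\eta)}}\longrightarrow0.
\]
So with probability $1-o(1)$, some matching has strictly larger likelihood than $\Pi_*$. Thus maximum likelihood fails, and with it every estimator.
\end{proof}

\begin{thebibliography}{WWXY22}

\bibitem[CAZ+16]{CAZ16}
C.~Chan, A.~Al-Bashabsheh, Q.~Zhou, T.~Kaced, and T.~Liu.
Info-clustering: A mathematical theory for data clustering.
arXiv:1605.01233, 2016.

\bibitem[CMK18]{CMK18}
D.~Cullina, P.~Mittal, and N.~Kiyavash.
Fundamental limits of database alignment.
In \emph{ISIT}, 2018.

\bibitem[DCK19]{DCK19}
O.~E. Dai, D.~Cullina, and N.~Kiyavash.
Database alignment with Gaussian features.
In \emph{AISTATS}, 2019.

\bibitem[DCK23]{DCK23}
O.~E. Dai, D.~Cullina, and N.~Kiyavash.
Gaussian database alignment and Gaussian planted matching.
arXiv:2307.02459, 2023.

\bibitem[EGV25]{EGV25}
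B.~Even, C.~Giraud, and N.~Verzelen.
Computational barriers for permutation-based problems, and cumulants of weakly dependent random variables.
arXiv:2507.07946, 2025.

\bibitem[Gal65]{Gal65}
R.~G. Gallager.
A simple derivation of the coding theorem and some applications.
\emph{IEEE Trans. Inform. Theory}, 11:3--18, 1965.

\bibitem[KNW22]{KNW22}
D.~Kunisky and J.~Niles-Weed.
Strong recovery of geometric planted matchings.
In \emph{SODA}, 2022.

\bibitem[KV95]{KV95}
P.~G. Kolaitis and M.~Y. Vardi.
On the expressive power of Datalog: Tools and a case study.
\emph{J. Comput. System Sci.}, 51:110--134, 1995.

\bibitem[LEC67]{LEC67}
A.~Lempel, S.~Even, and I.~Cederbaum.
An algorithm for planarity testing of graphs.
In \emph{Theory of Graphs}, pages 215--232. Gordon and Breach, 1967.

\bibitem[Lie90]{Lie90}
E.~H. Lieb.
Gaussian kernels have only Gaussian maximizers.
\emph{Invent. Math.}, 102:179--208, 1990.

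\bibitem[MS12]{MS12}
J.~A. Mingo and R.~Speicher.
Sharp bounds for sums associated to graphs of matrices.
\emph{J. Funct. Anal.}, 262:2272--2288, 2012.

\bibitem[Nar91]{Nar91}
H.~Narayanan.
The principal lattice of partitions of a submodular function.
\emph{Linear Algebra Appl.}, 144:179--216, 1991.

\bibitem[Nel73]{Nel73}
E.~Nelson.
The free Markoff field.
\emph{J. Funct. Anal.}, 12:211--227, 1973.

\bibitem[NWZ20]{NWZ20}
J.~Niles-Weed and I.~Zadik.
The all-or-nothing phenomenon in sparse tensor PCA.
In \emph{NeurIPS}, 2020.

\bibitem[Ver18]{Ver18}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem[WH26]{WH26}
R.~Wang and J.~Hu.
Shared information governs multi-view planted matching.
arXiv:2611.32892, 2026.

\bibitem[WWXY22]{WWXY22}
H.~Wang, Y.~Wu, J.~Xu, and I.~Yolou.
Random graph matching in geometric models: The case of complete graphs.
In \emph{COLT}, 2022.

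\bibitem[WYFM26]{WYFM26}
T.~L.~H. Wee, K.~Y. Yang, Z.~Fan, and C.~Mao.
Geometric planted matchings in high dimensions: The power of multiple views.
arXiv:2607.09026, 2026.

\end{thebibliography}
\end{document}
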